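\documentclass[11pt]{amsart}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Impurity-induced elastic collisions of kinks and solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study collisions of two traveling waves for Klein--Gordon equations on the line with a static, localized impurity. A collision is elastic if it leaves no radiation: the solution is asymptotic in the energy norm to a pair of waves, with the same speeds, as $t\to-\infty$ and as $t\to+\infty$. Such solutions are classical for the sine-Gordon equation and are usually regarded as a mark of integrability. We prove that an impurity can produce them in the $\phi^4$ and $\phi^6$ models, in their analogues of higher degree, and in the focusing cubic Klein--Gordon equation. For each model and every speed $0\le v<1$ we construct an analytic, exponentially decaying linear potential for which there is an exactly elastic collision of speed $v$. For slow kinks we obtain the same conclusion with an impurity which preserves all the vacua and the positivity of the energy.
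\end{abstract}
\maketitle

\section{Introduction}

This article concerns collisions of traveling waves for the scalar field equation
\begin{equation}\label{eq:KG}
\partial_t^2\phi-\partial_x^2\phi+V(x)\phi+\gamma(x)W'(\phi)=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $\phi$ is real-valued and $W$ is a polynomial. A homogeneous medium has $V\equiv0$ and $\gamma\equiv1$. We call a function of $x$ {\it localized} if it is even and real analytic, and it and all its derivatives decay exponentially. An {\it impurity} is a choice of localized $V$ and $\gamma-1$. Equations of this type describe domain walls and other coherent structures in media with defects \cite{FKV,RS}. The energy
\begin{equation}\label{eq:energy}
\mathcal E[\phi]=\int_\R\Big(\tfrac12(\partial_t\phi)^2+\tfrac12(\partial_x\phi)^2+\tfrac12V\phi^2+\gamma W(\phi)\Big)\,dx
\end{equation}
is conserved.

\subsection{Kinks, solitons and their collisions}
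We consider two kinds of self-interaction. The {\it kink models} are
\begin{equation}\label{eq:Wn}
W(\phi)=\frac2{n^2}\,\phi^2(1-\phi^n)^2,\qquad K(x)=\big(1+e^{-2x}\big)^{-1/n},\qquad n=1,2,3,\dots.
\end{equation}
The kink $K$ solves $K''=W'(K)$ and joins the vacua $0$ and $1$. The case $n=2$ is the $\phi^6$ model \cite{Lohe}. The case $n=1$ is the $\phi^4$ model: for $\varphi=2\phi-1$, equation \eqref{eq:KG} reads
\[
\partial_t^2\varphi-\partial_x^2\varphi+V(x)(\varphi+1)+2\gamma(x)(\varphi^3-\varphi)=0 .
\]
Here $V$ is coupled to the field as in \cite{RS}, and $\gamma$ as in \cite{FKV}. The {\it soliton model} is the focusing cubic Klein--Gordon equation,
\begin{equation}\label{eq:Wc}
W(\phi)=\tfrac12(\phi^2-\phi^4),\qquad S(x)=\sech x .
\end{equation}

Let $P$ denote the profile, $K$ or $S$. For a speed $0\le v<1$ set
\begin{equation}\label{eq:lorentz}
\kappa=(1-v^2)^{-1/2},\qquad \nu=\kappa v,\qquad\text{so that}\quad \kappa^2-\nu^2=1 .
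\end{equation}
A symmetric pair of waves with centers $\pm X(t)$ is
\begin{equation}\label{eq:pair}
\mathcal P(t,x)=P\big(\kappa(x-X(t))\big)+P\big(\kappa(-x-X(t))\big),\qquad
X(t)=\begin{cases}v|t|+X_\star,&v>0,\\ \log|t|+X_\star,&v=0.\end{cases}
\end{equation}
For $P=K$ this is an antikink and a kink, with the vacuum $0$ between them and the vacuum $1$ outside.

\begin{defn}\label{def:elastic}
A global solution $\phi$ of \eqref{eq:KG} is an \emph{elastic collision of speed $v$} if, for some $X_\star\in\R$ and signs $\sigma_\pm$,
\begin{equation}\label{eq:elastic}
d_\pm(t):=\big\|(\phi-\sigma_\pm\mathcal P)(t)\big\|_{H^1(\R)}+\big\|\partial_t(\phi-\sigma_\pm\mathcal P)(t)\big\|_{L^2(\R)}\longrightarrow0\qquad\text{as }t\to\pm\infty .
\end{equation}
For kinks we require $\sigma_\pm=1$. For solitons, whose model is invariant under $\phi\mapsto-\phi$, we allow $\sigma_\pm\in\{1,-1\}$.
\end{defn}

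The norms in \eqref{eq:elastic} are taken over the whole line. They therefore exclude dispersive radiation, vibration of the outgoing waves, and any excitation left at the impurity.

\subsection{Elastic collisions and integrability}
In a homogeneous medium, solutions which are pure superpositions of traveling waves in {\it one} time direction exist in great generality. See \cite{CM} for solitons, \cite{CJ} for kinks, and \cite{JKL} for kink--antikink pairs of speed zero. The difficulty is to follow such a solution through the collision.

For the integrable sine-Gordon equation this is done by the formula \cite{PS}
\begin{equation}\label{eq:SG}
\phi(t,x)=4\arctan\frac{\sinh\nu t}{v\cosh\kappa x},
\end{equation}
which shows that the collision is elastic. Without integrability one expects collisions to be inelastic. This has been proved, in various regimes, for generalized KdV equations \cite{MM1,Mu1}, for equivariant wave maps \cite{JL}, and for the five-dimensional energy-critical wave equation \cite{MM2}. For the $\phi^4$ and $\phi^6$ models, simulations show that kink--antikink collisions radiate and that sufficiently slow pairs are captured \cite{CSW,DMRS}.

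An inhomogeneity is normally a further source of loss. There is a theorem to this effect for gKdV solitons \cite{Mu2}, and simulations show that $\phi^4$ kinks leave energy behind at an impurity \cite{FKV,LKLW}. The results in the opposite direction known to us are approximate. Slow kink--kink collisions in the $\phi^6$ model are elastic to all algebraic orders in the speed \cite{Mo}. Self-dual impurities remove the static force between a $\phi^4$ kink and antikink, so that slow collisions are approximated by a finite-dimensional motion \cite{AORW}.

This leaves the question whether the radiation can be removed completely: can the $\phi^4$ model, the $\phi^6$ model or the cubic Klein--Gordon equation have an exactly elastic collision in some asymptotically homogeneous medium? We are aware of no earlier example, at any speed.

{\it We prove that the answer is yes. For each of the models \eqref{eq:Wn} and \eqref{eq:Wc}, and every $v\in[0,1)$, there is a localized potential $V$ for which \eqref{eq:KG}, with $\gamma\equiv1$, has an elastic collision of speed $v$ (Theorem~\ref{thm:main}). For the kink models and all sufficiently small speeds, the same holds with $V\equiv0$ and a positive coefficient $\gamma$ (Theorem~\ref{thm:gamma}).}

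The impurity depends on the speed and is not claimed to be small. We make no assertion about the homogeneous equations.

\subsection{An illustrative example}\label{sec:example}
Take the soliton model with $v=0$ and $\gamma\equiv1$. Define an even function $\eta:\R\to(0,1]$ by
\[
|x|=\int_{\eta(x)}^1\frac{(3-2r)\,e^{r/3}}{6r\sqrt{1-r}}\,dr .
\]
Theorem~\ref{thm:main} then gives the potential and the solution
\begin{equation}\label{eq:example}
V=e^{-2\eta/3}\left(\frac3{3-2\eta}+\frac{6\eta^2(2\eta-1)}{(3-2\eta)^3}\right)-1,\qquad
\phi(t,x)=\frac{2t\sqrt{\eta}}{e^{2\eta/3}+t^2\eta}.
\end{equation}
With $D=3-2\eta$ one finds $dV/d\eta=4e^{-2\eta/3}\eta^2(D^2-4D+18)/D^4>0$. So $V$ is a single repulsive barrier, of height $9e^{-2/3}-1$.

As $|x|\to\infty$ we have $\eta\sim e^{-2(|x|-X_\star)}$ for some $X_\star$. Hence $\phi\approx\sgn(t)\sech(|x|-\log|t|-X_\star)$ for large $|t|$. Two negative solitons approach the barrier, the field vanishes identically at $t=0$, and two positive solitons depart.

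\subsection{Outline of the article}
Section~\ref{sec:profiles} introduces a class of functions on which \eqref{eq:KG} reduces exactly to equations in $x$ alone. Section~\ref{sec:large} gives a criterion for such a function to be an elastic collision. The two main theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:scenarios} describes the resulting collisions, and Section~\ref{sec:future} lists some open questions.

\section{Some identities for modulated profiles}\label{sec:profiles}

Let $\nu\ge0$. Put $s(t)=\nu^{-1}\sinh\nu t$ if $\nu>0$, and $s(t)=t$ if $\nu=0$. Given smooth functions $B(x)>0$ and $\tau(x)$, we consider
\begin{equation}\label{eq:ansatz}
B(x)\,P(\theta),\qquad \theta=\tau(x)-\log|s(t)| .
\end{equation}
The sine-Gordon solution \eqref{eq:SG} has this form for $t>0$, with $B\equiv1$. The computation below is in the spirit of the truncated singular expansions of Weiss, Tabor and Carnevale \cite{WTC}. It imposes three conditions on the two functions $B$ and $\tau$, and the impurity supplies a third unknown.

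We use the notation
\begin{equation}\label{eq:notation}
q=e^{-2\tau},\qquad \mu=(\tau')^2+q-\nu^2,\qquad T=\frac{(B^2\tau')'}{B^2},\qquad y=\frac1{1+e^{-2\theta}}=\frac1{1+qs^2}.
\end{equation}
Note that $dy/d\theta=2y(1-y)$. Since $\dot s^2=1+\nu^2s^2$ and $\ddot s=\nu^2s$, we have for $t\ne0$
\[
(\partial_t\theta)^2=\nu^2+s^{-2},\qquad \partial_t^2\theta=s^{-2},\qquad s^{-2}=\frac{qy}{1-y}.
\]
Therefore
\begin{equation}\label{eq:box}
(\partial_t^2-\partial_x^2)\big(BP(\theta)\big)=B\Big[(q-\mu)P''+\frac{qy}{1-y}\,(P''+P')-TP'\Big]-B''P .
\end{equation}
For both profiles $(P''+P')/P$ is a polynomial in $y$ which vanishes at $y=1$, so the denominator in \eqref{eq:box} cancels.

\begin{lem}[Kinks]\label{lem:kink}
Let $W$ be given by \eqref{eq:Wn}, and set $\alpha=1/n$ and $k=B^n$. The function
\begin{equation}\label{eq:phiK}
\phi(t,x)=B(x)\big(1+q(x)s(t)^2\big)^{-\alpha}
\end{equation}
solves \eqref{eq:KG} on $\R^2$ provided that
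\begin{subequations}\label{eq:K}
\begin{align}
\gamma k^2&=\mu,\label{eq:Ka}\\
T&=(1+2\alpha)(q+2\gamma k-2\mu),\label{eq:Kb}\\
V&=B''/B+2\alpha T+4\alpha^2(\mu-q-\gamma).\label{eq:Kc}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
For $t\ne0$ we have $\phi=BK(\theta)$ and $\phi^n=ky$. Let $R(y)=\alpha-(1+2\alpha)y+(1+\alpha)y^2$. Then $W'(\phi)=4\alpha\phi R(\phi^n)$, and
\[
K'=2\alpha(1-y)K,\qquad K''=4\alpha R(y)K,\qquad K''+K'=2\alpha(1-y)\big(1+2\alpha-2(1+\alpha)y\big)K .
\]
By \eqref{eq:box}, the left side of \eqref{eq:KG} divided by $\phi$ is
\[
4\alpha(q-\mu)R(y)+2\alpha qy\big(1+2\alpha-2(1+\alpha)y\big)-2\alpha T(1-y)-\frac{B''}B+V+4\alpha\gamma R(ky).
\]
The coefficients of $y^2$, $y$ and $1$ in this polynomial are
\[
4\alpha(1+\alpha)(\gamma k^2-\mu),\quad 2\alpha\big[T-(1+2\alpha)(q+2\gamma k-2\mu)\big],\quad V-\frac{B''}B-2\alpha T-4\alpha^2(\mu-q-\gamma).
\]
They vanish by \eqref{eq:K}. Since \eqref{eq:phiK} is smooth on $\R^2$, the equation also holds at $t=0$.
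\end{proof}

\begin{lem}[Solitons]\label{lem:sol}
Let $W$ be given by \eqref{eq:Wc}, let $\gamma\equiv1$, and set $k=B$. The function
\begin{equation}\label{eq:phiS}
\phi(t,x)=\frac{2k(x)\sqrt{q(x)}\,s(t)}{1+q(x)s(t)^2}
\end{equation}
solves \eqref{eq:KG} on $\R^2$ provided that
\begin{equation}\label{eq:S}
k^2=\mu,\qquad T=3q,\qquad V=k''/k+k^2+2q-1 .
\end{equation}
\end{lem}

\begin{proof}
For $t\neq0$ we have $\phi=\sgn(t)\,kS(\theta)$, where $S^2=4y(1-y)$ and
\[
S'=(1-2y)S,\qquad S''=\big(1-8y(1-y)\big)S,\qquad S''+S'=2(1-y)(1-4y)S .
\]
Also $W'(\phi)/\phi=1-8k^2y(1-y)$. By \eqref{eq:box}, the left side of \eqref{eq:KG} divided by $\phi$ is
\[
8(\mu-k^2)\,y(1-y)+2(T-3q)\,y+\big(q-\mu-T-k''/k+V+1\big).
\]
This vanishes by \eqref{eq:S}. The equation holds at $t=0$ by continuity.
\end{proof}

\section{Behavior of modulated profiles at large times}\label{sec:large}

For functions of the form \eqref{eq:ansatz}, the behavior as $|t|\to\infty$ is determined by that of $B$ and $\tau$ as $|x|\to\infty$.

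\begin{lem}\label{lem:asym}
Let $v,\kappa,\nu$ be as in \eqref{eq:lorentz}. Suppose that $B$ and $\tau$ are smooth and even, and that for some $\delta>0$
\begin{equation}\label{eq:tail}
|B-1|+|B'|+|\tau'-\kappa|\le Ce^{-\delta x},\qquad x\ge0 .
\end{equation}
Let $\phi$ be given by \eqref{eq:phiK} with $\sigma_\pm=1$, or by \eqref{eq:phiS} with $\sigma_\pm=\pm1$. Then there are $X_\star\in\R$ and $\delta'>0$ such that
\begin{equation}\label{eq:rate}
d_\pm(t)=O\big(e^{-\delta'X(t)}\big)\qquad\text{as }t\to\pm\infty .
\end{equation}
\end{lem}

\begin{proof}
By evenness it suffices to work on $x\ge0$. By \eqref{eq:tail}, there is $X_0$ such that $\tau=\kappa(x-X_0)+\rho$ with $|\rho|+|\rho'|\le Ce^{-\delta x}$. Take $X_\star=X_0$ if $v=0$, and $X_\star=X_0-\kappa^{-1}\log(2\nu)$ if $v>0$. Then
\[
\theta=\xi+\rho(x)-\epsilon(t),\qquad \xi=\kappa(x-X(t)),
\]
where $\epsilon=0$ if $v=0$ and $\epsilon=\log(1-e^{-2\nu|t|})$ if $v>0$. For $|t|\ge1$ we have $|\epsilon|+|\dot\epsilon|\le Ce^{-2\kappa X(t)}$ and $|\partial_t\xi|\le C$.

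For some $c>0$, the profile satisfies $|P(\xi)|\le C\min(1,e^{c\xi})$ and $|P'(\xi)|+|P''(\xi)|\le Ce^{-c|\xi|}$. Since $\theta-\xi$ is bounded, the mean value theorem shows that $BP(\theta)-P(\xi)$ and its first derivatives in $t$ and $x$ are bounded by
\[
Ce^{-\delta x}\min(1,e^{c\xi})+Ce^{-2\kappa X(t)}e^{-c|\xi|}.
\]
Splitting the half-line at $x=X(t)/2$, we see that the $L^2(0,\infty)$ norm of this function is $O(e^{-\delta'X(t)})$. Finally, the second term of \eqref{eq:pair} and its first derivatives are $O(e^{-c\kappa(x+X(t))})$ on $x\ge0$.
\end{proof}

\section{Elastic collisions from localized impurities}\label{sec:main}

We begin with a linear potential, so that $\gamma\equiv1$.

\subsubsection*{Toward a solution of \eqref{eq:K} and \eqref{eq:S}}
In both models the last equation defines $V$, and the first reads $k^2=\mu$. Let $p=\tau'$, and consider on $\{k>0,\ q>0\}$ the system
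\begin{equation}\label{eq:ode}
p'=q+k^2G,\qquad k'=pkG,\qquad q'=-2pq .
\end{equation}
For any function $G$, the quantity $p^2+q-k^2$ is constant along solutions. So $k^2=\mu$ holds everywhere if we impose
\begin{equation}\label{eq:data}
p(0)=0,\qquad k(0)=k_0,\qquad q(0)=k_0^2+\nu^2 .
\end{equation}
For kinks $B=k^\alpha$, and so $T=q+(k^2+2\alpha p^2)G$. For solitons $B=k$, and so $T=q+(k^2+2p^2)G$. The middle equations of \eqref{eq:K} and \eqref{eq:S} therefore hold if we choose, respectively,
\begin{equation}\label{eq:G}
G_{\rm kink}=\frac{2\alpha q+2(1+2\alpha)k(1-k)}{k^2+2\alpha p^2},\qquad
G_{\rm sol}=\frac{2q}{k^2+2p^2}.
\end{equation}
It remains to show that the orbit reaches the equilibrium $(p,k,q)=(\kappa,1,0)$.

\begin{thm}[Elastic collisions at every speed]\label{thm:main}
Let $0\le v<1$, let $\kappa,\nu$ be as in \eqref{eq:lorentz}, and let $\gamma\equiv1$.
\begin{enumerate}
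\item \emph{(Kinks.)} Let $W$ be given by \eqref{eq:Wn}. The solution of \eqref{eq:ode}--\eqref{eq:data} with $G=G_{\rm kink}$ and $k_0=1$ exists on $\R$. The potential $V$ defined by \eqref{eq:Kc} is localized, and \eqref{eq:phiK} is a real analytic solution of \eqref{eq:KG}.

\item \emph{(Solitons.)} Let $W$ be given by \eqref{eq:Wc}. The solution of \eqref{eq:ode}--\eqref{eq:data} with $G=G_{\rm sol}$ and $k_0=e^{-\kappa^2/3}$ exists on $\R$ and satisfies
\begin{equation}\label{eq:explicit}
p^2=k^2(\kappa^2+3\log k),\qquad q=\nu^2(1-k^2)-3k^2\log k .
\end{equation}
The potential
\begin{equation}\label{eq:Vsol}
V=k^2-1+\frac{2q}D+\frac{6(2-D)q^2}{k^2D^3},\qquad D=1+\frac{2p^2}{k^2},
\end{equation}
is localized, and \eqref{eq:phiS} is a real analytic solution of \eqref{eq:KG}.

\item In both cases $\phi$ is an elastic collision of speed $v$, with the rate \eqref{eq:rate}. For solitons $\sigma_\pm=\pm1$.
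\end{enumerate}
\end{thm}

Two observations apply to both models. First, \eqref{eq:ode} is analytic and invariant under $(x,p)\mapsto(-x,-p)$. So the solution is analytic, $k$ and $\tau=-\frac12\log q$ are even, and it is enough to study $x\ge0$. Second, suppose that a solution of an autonomous analytic system converges exponentially to an equilibrium. Then all its derivatives decay exponentially, since each is an analytic function of the solution which vanishes at the equilibrium.

\subsubsection*{Proof of part 1 of Theorem~\ref{thm:main}}
Here $q(0)=\kappa^2$ and $p'(0)>0$. Let $(0,x_1)$ be the maximal interval on which the solution exists and $p>0$. On this interval $q$ is positive and strictly decreasing. By \eqref{eq:G}, $k'>0$ wherever $k\le1$, and $k'<0$ wherever $k(k-1)\ge\kappa^2$. Hence
\[
1\le k\le1+\kappa .
\]
Since $p^2=k^2+\nu^2-q$, it follows that
\[
\kappa^2-q\le p^2\le(1+\kappa)^2+\nu^2 .
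\]
The lower bound is positive and increasing. So the solution is bounded, and none of $p$, $k$, $q$ can tend to zero at a finite positive $x$. Therefore $x_1=\infty$.

For $x\ge1$ we have $p\ge c>0$, so $q$ decays exponentially. The equation for $k$ takes the form
\[
(k-1)'=-a(x)(k-1)+O(q),\qquad a=\frac{2(1+2\alpha)pk^2}{k^2+2\alpha p^2},
\]
and $a$ is bounded below by a positive constant on $x\ge1$. Thus $k\to1$ exponentially. As $p^2-\kappa^2=k^2-1-q$, also $p\to\kappa$ exponentially.

It follows that $B''$, $T$ and $\mu-q-1$ decay exponentially with all their derivatives. So $V$ is localized, and Lemma~\ref{lem:kink} applies.

\subsubsection*{Proof of part 2 of Theorem~\ref{thm:main}}
With $G=G_{\rm sol}$ there is a second conserved quantity:
\[
\Big(3\log k-\frac{p^2}{k^2}\Big)'=\frac p{k^2}\Big((k^2+2p^2)G-2q\Big)=0 .
\]
Its value is $3\log k_0=-\kappa^2$. Together with $p^2+q-k^2=\nu^2$, this gives \eqref{eq:explicit}.

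Since $G>0$, both $p$ and $k$ increase for $x>0$, while $q$ decreases and stays positive. By \eqref{eq:explicit}, $q>0$ forces $k<1$, and then $p<\kappa$. So the solution is global and $q$ decays exponentially. Moreover $q\ge3k_0^2(1-k)$ by \eqref{eq:explicit}. Hence $k\to1$ and $p\to\kappa$ exponentially. The potential defined in \eqref{eq:S} is therefore localized, and Lemma~\ref{lem:sol} applies.

To obtain \eqref{eq:Vsol}, note that $G=2q/(k^2D)$ and $D'=6pG$. Thus $G'=-pG(2+2G+6G/D)$, and
\[
\frac{k''}k=p'G+pG'+p^2G^2=\frac{2(D+2)q^2}{k^2D^2}-\frac{2(D-1)q}D-\frac{2(D-1)(D+6)q^2}{k^2D^3}.
\]
Adding $k^2+2q-1$ gives \eqref{eq:Vsol}.

\subsubsection*{Proof of part 3 of Theorem~\ref{thm:main}}
In both cases we have established \eqref{eq:tail}, so Lemma~\ref{lem:asym} applies. \qed

The example of Section~\ref{sec:example} is the case $v=0$ of part 2, written in the variable $\eta=-3\log k$.

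\subsection{The case of an impurity which preserves the vacua}\label{sec:gamma}

A linear potential displaces the vacuum $\phi=1$, and Theorem~\ref{thm:main} does not control the sign of $V$. Neither feature is needed for an elastic collision. We now take $V\equiv0$ and $\gamma>0$. Then the energy \eqref{eq:energy} is nonnegative, and it vanishes exactly at the vacua of the homogeneous model.

\begin{thm}[Slow kinks and vacuum-preserving impurities]\label{thm:gamma}
Let $W$ be given by \eqref{eq:Wn} and let $V\equiv0$. There is $v_\star=v_\star(n)>0$ such that for every $v\in[0,v_\star]$ there is a coefficient $\gamma$ with the following properties.
\begin{enumerate}
\item $\inf\gamma>0$, and $\gamma-1$ is localized.
\item Equation \eqref{eq:KG} has a real analytic elastic collision of speed $v$, of the form \eqref{eq:phiK} and with the rate \eqref{eq:rate}.
\end{enumerate}
\end{thm}

Now \eqref{eq:Ka} defines $\gamma=\mu B^{-2n}$, and \eqref{eq:Kc} becomes a second differential equation. With $w=1-B^{-n}$, and $q,\mu$ as in \eqref{eq:notation}, equations \eqref{eq:Kb} and \eqref{eq:Kc} are equivalent to
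\begin{subequations}\label{eq:sys}
\begin{align}
(B^2\tau')'&=(1+2\alpha)B^2(q-2\mu w),\label{eq:sys1}\\
B''&=2\alpha B\,\Sigma,\qquad \Sigma:=2\mu w(1+\alpha w)-q .\label{eq:sys2}
\end{align}
\end{subequations}
The limit $B=1$ is no longer attracting, so we shoot. We impose
\[
\tau(0)=\tau'(0)=B'(0)=0,\qquad B(0)=b,
\]
and regard $(\nu,b)$ as free parameters. The solution is even and analytic. A final rescaling will restore \eqref{eq:lorentz}.

The estimates rest on the identity
\begin{equation}\label{eq:M}
M'=(B')^2+4\alpha^2\mu w^2B^2,\qquad M:=\frac{2\alpha}{1+2\alpha}B^2\tau'+BB',
\end{equation}
which follows directly from \eqref{eq:sys}.

Let $b_1=2^\alpha$, so that $0\le w\le\frac12$ when $1\le B\le b_1$. Choose $x_0>0$ such that, for all $(\nu,b)\in[0,\frac12]\times[1,b_1]$, the solution exists on $[0,x_0]$ and satisfies $\mu\ge\frac12$ there. On this interval $M'$ is analytic and nonnegative. It is not identically zero, because $w(0)>0$ if $b>1$, and $B''(0)=-2\alpha$ if $b=1$. So $M>0$ on $(0,x_0]$. By compactness there is $c>0$ such that $M(x_0)\ge cb_1^2$ for all these parameters. Fix $\nu_0>0$ with
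\begin{equation}\label{eq:nu0}
\nu_0\le\tfrac12\min(1,c),\qquad (1-\nu_0^2)(1+\alpha/2)>1,
\end{equation}
and let $\mathcal R=[0,\nu_0]\times[1,b_1]$. We call $[0,L]$ {\it admissible} if the solution exists on it and satisfies $B\ge1$ and $B'\le0$ there.

\begin{lem}\label{lem:bounds}
There are $m,C>0$ such that, for all $(\nu,b)\in\mathcal R$ and all $x>0$ in an admissible interval,
\[
\mu\ge m,\qquad 0<\tau'\le C,\qquad |B'|\le C,\qquad q\le Ce^{-2cx}.
\]
Moreover $\tau'\ge c$ if $x\ge x_0$.
\end{lem}

\begin{proof}
As long as $\mu\ge0$, the function $M$ is positive and nondecreasing by \eqref{eq:M}. Since $B'\le0$, this gives $B^2\tau'\ge M>0$ and $|B'|\le B\tau'$. For $x\ge x_0$ we obtain $\tau'\ge c$, and hence $\mu\ge c^2-\nu_0^2\ge\frac34c^2$. By continuity $\mu$ never reaches zero, and these bounds hold on the whole interval. The bound on $q$ follows. Finally $(B^2\tau')'\le(1+2\alpha)b_1^2q$ by \eqref{eq:sys1}, which bounds $\tau'$ from above.
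\end{proof}

Let $\mathcal H$ be the set of $(\nu,b)\in\mathcal R$ for which there is an admissible interval $[0,L]$, with $0\le L<\infty$, such that $B(L)=1$.

\begin{lem}\label{lem:open}
The set $\mathcal H$ is relatively open in $\mathcal R$. It contains the side $b=1$ and does not meet the side $b=b_1$.
\end{lem}

\begin{proof}
If $b=b_1$, then $\Sigma(0)=(1-\nu^2)(1+\alpha/2)-1>0$ by \eqref{eq:nu0}. So $B$ initially increases, and $(\nu,b)\notin\mathcal H$. If $b=1$, we may take $L=0$. In this case $B''(0)=-2\alpha$, so for nearby parameters $B''\le-\alpha$ on a fixed interval. Hence a neighborhood of the side $b=1$ lies in $\mathcal H$.

Now let $(\nu,b)\in\mathcal H$ with $b>1$. We claim that $B''(0)<0$ and that $B'<0$ on $(0,L]$. Openness then follows from continuous dependence on the parameters.

Suppose that $B'(x_1)=0$ for some $x_1\in(0,L]$. Since $B'\le0$ to the left of $x_1$, we have $\Sigma(x_1)\ge0$. This forces $w(x_1)>0$, so $x_1<L$. Then $x_1$ is an interior maximum of $B'$, and therefore $\Sigma(x_1)=0$ and $\Sigma'(x_1)\le0$.

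At any point where $B'=\Sigma=0$, equation \eqref{eq:sys1} gives
\begin{equation}\label{eq:tangent}
\tau''=2\alpha(1+2\alpha)\mu w^2,\qquad \tau''-q=\mu(4\alpha^2w^2-2w).
\end{equation}
Using $\mu'=2\tau'(\tau''-q)$ and $0<w\le\frac12$, we find at $x_1$ that
\[
\Sigma'=q\,\frac{\mu'}\mu+2q\tau'=2q\tau'\,(1-2w+4\alpha^2w^2)>0 .
\]
This is a contradiction.

Suppose finally that $B''(0)=0$. Then \eqref{eq:tangent} holds at $x=0$, and $w'(0)=w''(0)=0$. The same computation with second derivatives gives
\[
\Sigma''(0)=2q\tau''(1-2w+4\alpha^2w^2)\big|_{x=0}>0 .
\]
So $B'>0$ for small $x>0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let $\mathcal G$ be the boundary of $\mathcal H$ relative to $\mathcal R$. It is disjoint from $\mathcal H$ by Lemma~\ref{lem:open}.

{\it Step 1: parameters in $\mathcal G$ give global solutions.} Let $(\nu,b)\in\mathcal G$ be the limit of points of $\mathcal H$, with lengths $L_j$. By Lemma~\ref{lem:bounds} and continuous dependence, a bounded subsequence of $(L_j)$ would imply $(\nu,b)\in\mathcal H$. Hence $L_j\to\infty$, and every interval $[0,L]$ is admissible for $(\nu,b)$.

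{\it Step 2: exponential convergence.} Let $h=B-1\in[0,b_1-1]$. Since $Bw\ge h$, equation \eqref{eq:sys2} and Lemma~\ref{lem:bounds} give
\[
h''\ge4\alpha m\,h-Ce^{-2cx}.
\]
Fix $0<\delta<\min(2c,\sqrt{4\alpha m})$. For a large constant $A$, the bounded function $f=h-Ae^{-\delta x}$ satisfies $f(0)\le0$ and $f''\ge4\alpha mf$. The maximum principle gives $f\le0$. By \eqref{eq:sys}, $B''$ and $(B^2\tau')'$ are then $O(e^{-\delta x})$. So $\tau'$ has a limit $p_\infty\in[c,C]$, and
\begin{equation}\label{eq:uniform}
|B-1|+|B'|+|\tau'-p_\infty|+q\le C'e^{-\delta x},\qquad x\ge0 .
\end{equation}
The constants are uniform on $\mathcal G$. In particular $p_\infty$ is a continuous function on $\mathcal G$, being a uniform limit of continuous functions.

{\it Step 3: rescaling.} By Lemma~\ref{lem:kink}, the function \eqref{eq:phiK} solves \eqref{eq:KG} with $V\equiv0$ and $\gamma=\mu B^{-2n}\ge m/4$. By \eqref{eq:uniform}, $(B,B',\tau',q)$ converges exponentially to an equilibrium of an autonomous analytic system. So $\gamma-(p_\infty^2-\nu^2)$ is localized.

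Put $\ell=(p_\infty^2-\nu^2)^{-1/2}$. Then $\phi(\ell t,\ell x)$ solves \eqref{eq:KG} with the coefficient $\ell^2\gamma(\ell x)$, which has property (1). This solution is again of the form \eqref{eq:phiK}, with $(\nu,B,\tau)$ replaced by
\[
\big(\ell\nu,\ B(\ell x),\ \tau(\ell x)-\log\ell\big).
\]
The new $\tau'$ tends to $\kappa=\ell p_\infty$, and $\kappa^2-(\ell\nu)^2=1$. By Lemma~\ref{lem:asym}, we have an elastic collision of speed $v=\nu/p_\infty$.

{\it Step 4: all small speeds occur.} As in the two-parameter shooting method of \cite{MS}, we use a standard fact of plane topology. If a closed subset of a rectangle meets every path joining two opposite sides, then it has a connected subset meeting the other two sides.

By Lemma~\ref{lem:open}, $\mathcal G$ meets every path in $\mathcal R$ from $b=1$ to $b=b_1$. So $\mathcal G$ has a connected subset which meets both $\nu=0$ and $\nu=\nu_0$. On this subset the continuous function $\nu/p_\infty$ takes the value $0$ and a value at least $v_\star:=\nu_0/C$. It therefore takes every value in $[0,v_\star]$.
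\end{proof}

\section{Collision scenarios}\label{sec:scenarios}

We describe the collisions of Theorem~\ref{thm:main} and compute their energy at $t=0$. This gives an independent check of the formulas.

\subsection{Kink--antikink bounce}
The solution \eqref{eq:phiK} is even in $t$ and decreasing in $|t|$. As the walls approach, the region of vacuum $0$ between them closes. At $t=0$ the field is at rest and equals $B\ge1$, so it has overshot the outer vacuum. The motion then retraces itself. There is one bounce at every speed, including $v=0$.

Using \eqref{eq:Kc}, an integration by parts, and then \eqref{eq:Kb}, we obtain
\[
\mathcal E=\int_\R B^2\Big(\alpha T-2\alpha^2(q+2k-2k^2)\Big)dx=\frac\alpha{1+2\alpha}\int_\R(B^2\tau')'\,dx=\frac{2\kappa}{n+2}.
\]
The rest energy of a kink is $\int(K')^2=1/(n+2)$. So $\mathcal E$ is exactly the energy of two kinks of speed $v$.

\subsection{Soliton collision}
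The solution \eqref{eq:phiS} is odd in $t$, so both solitons change sign. At $t=0$ the field vanishes and all the energy is kinetic. By \eqref{eq:S},
\[
\mathcal E=2\int_\R k^2q\,dx=\frac23\int_\R(k^2\tau')'\,dx=\frac{4\kappa}3 .
\]
The rest energy of a soliton is $\int(S')^2=2/3$, so this is the energy of two solitons of speed $v$.

\section{Discussion and future directions}\label{sec:future}

We have shown that a static, exponentially localized impurity can cancel all the radiation of a collision in the standard polynomial scalar field models. The cancellation is exact, and the solution is given in the whole of space-time by an ordinary differential equation. Several questions remain.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \textbf{Several speeds for one impurity.} Each of our impurities is tuned to one speed. Can a single impurity make $\phi^4$ collisions elastic at two speeds, or on an interval of speeds?

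\item \textbf{Fast kinks with unchanged vacua.} The proof of Theorem~\ref{thm:gamma} uses the smallness of $\nu$, in particular to keep $\gamma$ positive. We do not know whether that theorem holds for all $v<1$.

\item \textbf{Compactly supported impurities.} Our coefficients are analytic. Can the same effect be achieved with compact support?

\item \textbf{Nearby collisions.} How much energy is radiated when the speed is slightly detuned, or when the collision is slightly off center? The formulas above provide explicit backgrounds for such a perturbation theory.

\item \textbf{Other nonlinearities.} Lemmas~\ref{lem:kink} and \ref{lem:sol} use the algebraic form of $K$ and $S$. Does every double-well potential admit an impurity with an elastic collision?
\end{enumerate}

\end{document}
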